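\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Edim}{Edim}

\begin{document}
\title[Relative complexity of RWRS from the Green function]{Relative Complexity of Random Walks in Random Scenery from the Green function alone}
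\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deligiannidis and Kosloff on the relative complexity of random walks in random scenery driven by planar walks of finite variance or by walks attracted to the Cauchy law. The only input from the walk is the leading term of its truncated Green function. Two applications of the strong Markov property take the place of the analysis of self-intersection local times. Arbitrary generating partitions and sceneries of infinite entropy are treated directly.
\end{abstract}
\maketitle

\section{Introduction}

Entropy measures the exponential growth rate of the number of Hamming balls needed to cover most of the orbits of a measure preserving system. When this rate is zero, the slower growth of the same covering numbers still yields isomorphism invariants, as shown by Ferenczi \cite{F} and by Katok and Thouvenot \cite{KT}. Aaronson \cite{A} defined covering numbers relative to a factor, which he called the relative complexity. He found their asymptotics for random walks in random scenery (RWRS) driven by $\alpha$-stable walks on $\ZZ$, $1<\alpha\le2$, using an invariance principle for local times. Austin \cite{Au} later combined related covering estimates with information theory to study the isomorphism problem for RWRS.

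Informally, a walker moves through a stationary random colouring of $\ZZ^d$ and reports the colours it sees. If the path is known, the first $n$ reports reveal the colours on the range $R(n)$. For a colouring of entropy $h$ one therefore expects about $\exp(h\,\#R(n))$ typical reports. Two things could spoil this guess. A range full of holes may carry more entropy than $h$ per site. On the other hand, rarely visited sites have little weight in the Hamming distance, and their colours need not be recorded.

Deligiannidis and Kosloff \cite{DK} confirmed the guess for planar walks and Cauchy walks, where the limit process has no local time. They exclude the first possibility by proving that the range is almost surely a F\o lner sequence. They exclude the second through a limit law for the local time at a random point of the range, extending work of \v{C}ern\'y \cite{C}. Both results rest on mean and variance estimates for self-intersection local times of every order. These are combined with the strong law for the range, Kieffer's Shannon--McMillan theorem along F\o lner sets \cite{Ki}, finite generator theorems and Aaronson's generator theorem. Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} subsequently obtained the F\o lner property with a sharp rate, from ratio limit theorems and a variance bound. This replaces one of the ingredients and leaves the others in place.

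Here we prove the theorem of \cite{DK} without any of these ingredients. Let $G_n(v)$ be the expected number of visits to $v$ before time $n$. The walk enters through the two inequalities
\begin{align}
\min_{v\in F}G_s(v)\cdot\EE\,\#\big(R(n)+F\big)&\le n+s,\label{eq:sausage}\\
G_n(0)\cdot\EE\,\#\{\text{sites visited more than $j$ times before time $n$}\}&\ge n-j\,\EE\,\#R(n),\label{eq:thick}
\end{align}
valid for finite nonempty $F\subset\ZZ^d$, integers $s\ge1$ and real $j\ge0$. Each is one application of the strong Markov property. The first shows that the cubes of a fixed tiling which meet the range have essentially the volume of the range. Coding the scenery cube by cube then gives the upper bound on the complexity. The second shows that most of the range is visited often, and Fano's inequality then gives the lower bound. Apart from textbook probability and the basic inequalities for Shannon entropy, we quote only the Shannon--McMillan theorem for cubes.

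The individual tools are old. Comparing hitting probabilities with the Green function, and cutting a path into independent pieces, are standard in the study of the range \cite{DE,JP,LR,S}. That a recurrent walk fills most of the small balls it enters is used by Windisch \cite{W}. The role of frequently visited sites was identified in \cite{A,DK}. Our approximations of partitions are those behind the generator theorems of \cite{A,F,KT}, and block codes and Fano's inequality are standard in source coding \cite{CT}. The contribution of this note is the observation that, with these tools, \eqref{eq:sausage} and \eqref{eq:thick} suffice.

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:statement} states the theorem. Section~\ref{sec:range} contains the estimates on the range, and Section~\ref{sec:proof} the two bounds on the complexity. Two standard lemmas are proved in the Appendix.

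\section{Preliminaries}\label{sec:prelim}

\subsection{Relative complexity}
Let $T$ preserve the standard probability space $(X,\BB,m)$. We regard a countable partition as a measurable map $\beta:X\to\NN$. Let $\BB_\beta$ be the $\sigma$-algebra generated by the maps $\beta\circ T^k$, where $k\in\ZZ$ if $T$ is invertible and $k\ge0$ otherwise. The partition is \emph{generating} if $\BB_\beta=\BB$ modulo $m$. Put
\[
\bar d^{\beta}_n(z,z'):=\frac1n\#\big\{0\le k<n:\ \beta(T^kz)\ne\beta(T^kz')\big\}.
\]
Given a factor $\CC\subset\BB$ and $\epsilon\in(0,1)$, the \emph{relative complexity} $\KK_\CC(\beta,n,\epsilon)$ is the least number of open $\bar d_n^\beta$-balls of radius $\epsilon$ whose union has conditional measure greater than $1-\epsilon$ given $\CC$. It is a $\CC$-measurable random variable.

For random variables $U_{n,\epsilon}\ge0$ and $c\in[0,\infty]$, we write $U_{n,\epsilon}\xrightarrow{m}c$ if
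\begin{equation}\label{eq:mode}
\lim_{\epsilon\to0}\limsup_{n\to\infty}m(U_{n,\epsilon}\notin V)=0
\quad\text{for every neighbourhood $V$ of $c$ in $[0,\infty]$.}
\end{equation}
Following \cite{A}, the upper entropy dimension of $T$ given $\CC$ is the infimum of those $t$ for which $n^{-t}\log\KK_\CC(\beta,n,\epsilon)\xrightarrow{m}0$ for every $\beta$. The lower one is the supremum of those $t$ for which $n^{-t}\log\KK_\CC(\beta,n,\epsilon)\xrightarrow{m}\infty$ for some $\beta$. When they agree, their value is denoted by $\Edim(T,\CC)$.

\subsection{Entropy of $\ZZ^d$ actions}
Let $\cS=(\cS_x)_{x\in\ZZ^d}$ be an ergodic measure preserving action on a standard probability space $(Y,\BB_Y,\nu)$. For a partition $\alpha:Y\to I$ with $I$ finite, write $\alpha_x:=\alpha\circ\cS_x$ and $\alpha_A:=(\alpha_x)_{x\in A}$. Let $H$ denote Shannon entropy under $\nu$ and let $Q_L:=\{0,\dots,L-1\}^d$. Then
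\[
h(\cS,\alpha):=\lim_{L\to\infty}L^{-d}H(\alpha_{Q_L})\le\log\#I,
\qquad h(\cS):=\sup_{\alpha\text{ finite}}h(\cS,\alpha)\in[0,\infty].
\]

We use three facts. The Shannon--McMillan theorem for cubes \cite{KW} says that the function $y\mapsto-L^{-d}\log\nu\big(\alpha_{Q_L}=\alpha_{Q_L}(y)\big)$ tends to $h(\cS,\alpha)$ in probability. Hence for every $\delta\in(0,1)$ there are $L$ and a set of patterns $W\subset I^{Q_L}$ with
\begin{equation}\label{eq:SM}
\log\#W\le\big(h(\cS,\alpha)+\delta\big)L^d,\qquad \nu(\alpha_{Q_L}\notin W)<\delta.
\end{equation}
The second fact is known as the infimum rule, see \cite{DFR}. The Appendix derives it from the chain rule.

\begin{lemma}\label{lem:inf}
For every finite $A\subset\ZZ^d$ we have $H(\alpha_A)\ge h(\cS,\alpha)\,\#A$.
\end{lemma}

The third is Fano's inequality \cite[Section~2.10]{CT}. If $J$ takes finitely many values, and some $I$-valued function of $J$ differs from $\alpha_x$ with probability $p$, then
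\begin{equation}\label{eq:fano}
H(\alpha_x\mid J)\le -p\log p-(1-p)\log(1-p)+p\log\#I\le(2+\log\#I)\sqrt p.
\end{equation}
The last step uses $-p\log p\le2\sqrt p-2p$ and $-(1-p)\log(1-p)\le p$.

\section{Random walks in random sceneries and the main theorem}\label{sec:statement}

Let $\xi$ be a $\ZZ^d$-valued random variable with characteristic function $\phi$. Call it \emph{strongly aperiodic} if it is not supported on a coset of a proper subgroup of $\ZZ^d$. Equivalently, $|\phi|<1$ on $[-\pi,\pi]^d\setminus\{0\}$. As in \cite{DK}, we assume one of the following.
\begin{description}
\item[A1] $d=1$, $\xi$ is strongly aperiodic, and $\phi(t)=1-\gamma|t|+o(|t|)$ as $t\to0$, with $\gamma>0$.
\item[A2] $d=2$, and $\xi$ is strongly aperiodic, centred and square integrable, with nonsingular covariance matrix $\Sigma$.
\item[A2'] $d=2$, and $\xi$ is uniform on the four unit vectors, so that $\sqrt{\det\Sigma}=1/2$.
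\end{description}
Set
\[
\gamma_1:=\pi\gamma,\qquad\gamma_2:=2\pi\sqrt{\det\Sigma},\qquad b(n):=\frac{\gamma_d\,n}{\log n}.
\]

Let $(\Omega,\BB_\Omega,\PP)$ be the space of sequences $w=(w_k)$ of independent copies of $\xi$, with the shift $\sigma$. The sequences may be one-sided as in \cite{DK} or two-sided as in \cite{A}. Put $S_0=0$ and $S_k=w_1+\dots+w_k$. The \emph{RWRS} with jump $\xi$ and ergodic scenery $(Y,\BB_Y,\nu,\cS)$ is the transformation
\[
T(w,y):=(\sigma w,\cS_{w_1}y)\quad\text{of}\quad (Z,m):=(\Omega\times Y,\PP\times\nu).
\]
It preserves $m$, and $T^k(w,y)=(\sigma^kw,\cS_{S_k}y)$ for $k\ge0$. Conditioning on the factor $\BB_\Omega$ amounts to fixing $w$ and measuring $y$ by $\nu$. In particular $\KK_{\BB_\Omega}(\beta,n,\epsilon)$ is a function of $w$.

\begin{theorem}[Deligiannidis--Kosloff \cite{DK}]\label{thm:main}
Assume \textup{\bf A1}, \textup{\bf A2} or \textup{\bf A2'}. For every ergodic scenery, of finite or infinite entropy, and every countable generating partition $\beta$ for $T$,
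\[
\frac{\log\KK_{\BB_\Omega}(\beta,n,\epsilon)}{b(n)}\xrightarrow{m}h(\cS).
\]
If $h(\cS)>0$, then $\Edim(T,\BB_\Omega)=1$.
\end{theorem}

\begin{remark}
The statement in the arXiv version of \cite{DK} omits the logarithm of $\KK$ and leaves the limit in $\epsilon$ implicit. Both appear in the proof given there. The iterated limit \eqref{eq:mode} is necessary. Take an i.i.d.\ scenery on $\{0,1\}$ with $\nu(y_0=1)=p\in(0,1/2)$ and the generator $\beta(w,y)=(w_1,y_0)$. If $p<\epsilon^2$, the ball centred at $(w,0)$ suffices by Markov's inequality, so $\KK=1$. If $\epsilon\le p^n$, then $\KK=2^{\#R(n)}$. Thus one can neither fix $\epsilon$ nor let it decrease arbitrarily fast with $n$. The assertion about the dimension is false for the one-point scenery, which explains the condition $h(\cS)>0$.
\end{remark}

\section{The range of the walk}\label{sec:range}

Define the range, the local time and the truncated Green function by
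\[
R(n):=\{S_0,\dots,S_{n-1}\},\qquad l(n,x):=\#\{0\le k<n:S_k=x\},\qquad G_n(x):=\EE\,l(n,x).
\]
For $\theta\in(0,1)$, the set of frequently visited sites is
\[
A_\theta(n):=\big\{x\in\ZZ^d:\ l(n,x)>\theta n/b(n)\big\}\subset R(n).
\]
The following proposition is all that we need to know about the path.

\begin{proposition}\label{prop:range}
Assume \textup{\bf A1}, \textup{\bf A2} or \textup{\bf A2'}.
\begin{enumerate}[\upshape(i)]
\item For every finite nonempty $F\subset\ZZ^d$,
$\displaystyle\ \lim_{n\to\infty}\EE\Big[\Big(\frac{\#(R(n)+F)}{b(n)}-1\Big)^{+}\Big]=0$.
\item For every $\theta\in(0,1)$,
$\displaystyle\ \limsup_{n\to\infty}\EE\Big[\Big(1-\frac{\#A_\theta(n)}{b(n)}\Big)^{+}\Big]\le\theta$.
\end{enumerate}
\end{proposition}

The assumptions on $\xi$ are used only through a classical estimate, whose proof is recalled in the Appendix.

\begin{lemma}\label{lem:green}
For each fixed $v\in\ZZ^d$, $G_n(v)\sim\gamma_d^{-1}\log n=n/b(n)$ as $n\to\infty$.
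\end{lemma}

\subsection{Proof of Proposition~\ref{prop:range}(i)}
Fix a site $x$ and let $\tau$ be the first time at which $x-S_\tau\in F$. Then $\tau<n$ exactly when $x\in R(n)+F$. On this event, the conditional expected number of visits to $x$ during $[\tau,\tau+s)$ is $G_s(x-S_\tau)$, by the strong Markov property. Hence
\[
\EE\,l(n+s,x)\ge\PP\big(x\in R(n)+F\big)\min_{v\in F}G_s(v).
\]
Summing over $x$ gives \eqref{eq:sausage}. Take $s=\lceil n/\log^4n\rceil$. Since $s=o(n)$ and $\log s\sim\log n$, Lemma~\ref{lem:green} yields
\begin{equation}\label{eq:mean}
\EE\,\#(R(n)+F)\le(1+o(1))\,b(n).
\end{equation}

Now cover $[0,n)$ by $q=\lceil n/s\rceil$ consecutive blocks of length $s$. We have
\[
\#(R(n)+F)\le U:=\sum_{i=0}^{q-1}\#\big(\{S_k:is\le k<(i+1)s\}+F\big).
\]
The summands are independent copies of $\#(R(s)+F)$ and lie in $[0,s\#F]$. Applying \eqref{eq:mean} at time $s$, we get
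\[
\EE U\le(1+o(1))\,q\,b(s)=(1+o(1))\,b(n),\qquad \var(U)\le q(s\#F)^2=o\big(b(n)^2\big).
\]
Therefore $\EE[(U-b(n))^+]\le(\EE U-b(n))^++\sqrt{\var(U)}=o(b(n))$. \qed

\subsection{Proof of Proposition~\ref{prop:range}(ii)}
Fix a site $x$ and $j\ge0$, and let $\tau$ be the time of visit number $\lfloor j\rfloor+1$ to $x$. Then $\tau<n$ exactly when $l(n,x)>j$. There are at most $j$ visits to $x$ before time $\min(\tau,n)$, and none unless $x\in R(n)$. On $\{\tau<n\}$, the conditional expected number of visits during $[\tau,n)$ is at most $G_n(0)$. Hence
\[
\EE\,l(n,x)\le j\,\PP\big(x\in R(n)\big)+G_n(0)\,\PP\big(l(n,x)>j\big).
\]
Summing over $x$ gives \eqref{eq:thick}. Take $j=\theta n/b(n)$. By \eqref{eq:mean} with $F=\{0\}$ and Lemma~\ref{lem:green},
\[
\EE\,\#A_\theta(n)\ge\frac{n-(\theta+o(1))n}{G_n(0)}=(1-\theta-o(1))\,b(n).
\]
Since $A_\theta(n)\subset R(n)$,
\[
\big(b(n)-\#A_\theta(n)\big)^+\le b(n)-\#A_\theta(n)+\big(\#R(n)-b(n)\big)^+.
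\]
Take expectations and apply part (i) with $F=\{0\}$. \qed

\begin{remark}
Although it is not needed below, the almost sure F\o lner property of \cite{DK} also follows. Hoeffding's inequality gives $\PP(U>\EE U+\eta b(n))\le\exp(-c\log^2n)$ for each $\eta>0$ and large $n$, with $c=c(\eta,F)>0$. By the Borel--Cantelli lemma, $\limsup_n\#(R(n)+F)/b(n)\le1$ almost surely. Take $F=\{0,v\}$. The classical strong law $\#R(n)\sim b(n)$ \cite{DE,JP,LR} then shows that almost surely
\[
\#\big[R(n)\triangle(R(n)+v)\big]=2\,\#(R(n)+F)-2\,\#R(n)=o(\#R(n)).
\]
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section we abbreviate $\KK=\KK_{\BB_\Omega}(\beta,n,\epsilon)$. The theorem follows from two bounds. Neither requires $\beta$ to be generating or $h(\cS)$ to be finite.

\begin{proposition}\label{prop:upper}
Let $\beta$ be a countable partition of $Z$ and let $\epsilon,\delta\in(0,1)$. There is a finite partition $\alpha$ of $Y$ such that
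\[
\limsup_{n\to\infty}\PP\big(\log\KK>(h(\cS,\alpha)+2\delta)\,b(n)\big)\le\frac{4\delta}{\epsilon^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $\beta$ be a countable partition of $Z$. Let $\alpha$ be a finite partition of $Y$ such that $(w,y)\mapsto\alpha(y)$ is $\BB_\beta$-measurable modulo $m$. Then
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}\EE\Big[\Big(h(\cS,\alpha)-\frac{\log\KK}{b(n)}\Big)^+\Big]=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta$ be generating. If $c>h(\cS)$, Proposition~\ref{prop:upper} with $\delta\to0$ shows that $\PP(\log\KK\ge c\,b(n))\to0$ for every $\epsilon$. If $c<h(\cS)$, choose a finite $\alpha$ with $h(\cS,\alpha)>c$. Proposition~\ref{prop:lower} applies to it, and Markov's inequality gives $\lim_{\epsilon}\limsup_n\PP(\log\KK\le c\,b(n))=0$. This proves the convergence.

Since $h(\cS,\alpha)$ is always finite and $b(n)=o(n)$, Proposition~\ref{prop:upper} also gives $n^{-t}\log\KK\xrightarrow{m}0$ for every $t\ge1$ and every $\beta$. If $h(\cS)>0$, choose $\alpha$ with $h(\cS,\alpha)>0$ and put $\beta(w,y)=\alpha(y)$. Proposition~\ref{prop:lower} gives $n^{-t}\log\KK\xrightarrow{m}\infty$ for every $t<1$. Hence $\Edim(T,\BB_\Omega)=1$.
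\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
The union of the $\sigma$-algebras $\BB_\Omega\otimes\sigma(\alpha)$, over finite partitions $\alpha$ of $Y$, is an algebra generating $\BB_\Omega\otimes\BB_Y$. So there are a finite partition $\alpha:Y\to I$ and a measurable $f:\Omega\times I\to\NN$ with
\begin{equation}\label{eq:approx}
m\big\{(w,y):\ \beta(w,y)\ne f(w,\alpha(y))\big\}<\delta.
\end{equation}
Choose $L$ and $W$ as in \eqref{eq:SM}, and tile $\ZZ^d$ by the cubes $u+Q_L$, $u\in L\ZZ^d$. Modify the colouring $(\alpha_x(y))_{x\in\ZZ^d}$ as follows: on each tile whose pattern is not in $W$, substitute one fixed pattern from $W$. Call the result $(\hat\alpha_x(y))_{x\in\ZZ^d}$. By invariance of $\nu$,
\begin{equation}\label{eq:modified}
\nu(\hat\alpha_x\ne\alpha_x)<\delta\qquad\text{for every }x\in\ZZ^d.
\end{equation}

Assign to $(w,y)$ the \emph{code word} $(c_0,\dots,c_{n-1})$, where $c_k:=f\big(\sigma^kw,\hat\alpha_{S_k}(y)\big)$. For fixed $w$, it is determined by the patterns of $\hat\alpha(y)$ on the tiles that meet $R(n)$. These tiles lie in $R(n)+F$, where $F:=Q_L-Q_L$, so there are at most $L^{-d}\#(R(n)+F)$ of them. The number $M(w)$ of code words that occur with this $w$ therefore satisfies
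\begin{equation}\label{eq:count}
\log M(w)\le\big(h(\cS,\alpha)+\delta\big)\,\#(R(n)+F).
\end{equation}

Let $D(w,y)$ be the proportion of $k\in[0,n)$ for which $c_k\ne\beta(T^k(w,y))$. For each $k$ this inequality has probability less than $2\delta$, by \eqref{eq:approx}, the invariance of $m$, and \eqref{eq:modified}. Thus $\int D\,\rd m<2\delta$. Two applications of Markov's inequality show that, for $w$ outside a set of probability at most $4\delta/\epsilon^2$,
\[
\nu(Y_w)>1-\epsilon,\qquad\text{where } Y_w:=\{y:D(w,y)<\epsilon/2\}.
\]
If $y,y'\in Y_w$ have the same code word, then $\bar d_n^\beta((w,y),(w,y'))<\epsilon$. Choosing one centre for each code word that occurs on $Y_w$, we obtain $\KK(w)\le M(w)$ for all such $w$. The claim follows from \eqref{eq:count} and Proposition~\ref{prop:range}(i). \qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Let $\alpha$ take values in $I$, put $C:=2+\log\#I$, and fix $\delta,\theta\in(0,1)$. By the measurability assumption there are $r\in\NN$ and a map $\psi:Z\to I$, depending only on $\beta\circ T^i$ for $|i|\le r$ (for $0\le i\le r$ in the one-sided case), such that
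\[
\Delta:=\{(w,y):\ \psi(w,y)\ne\alpha(y)\}\quad\text{satisfies}\quad m(\Delta)<\delta.
\]
A disagreement of $\psi$ along two orbits at a time $k\in[r,n-r)$ forces a disagreement of $\beta$ at a time in $[k-r,k+r]$. Hence
\begin{equation}\label{eq:lipschitz}
\bar d_n^\psi\le(2r+1)\,\bar d_n^\beta+2r/n.
\end{equation}

Fix $w$ and let $z_1,\dots,z_{\KK}\in Z$ be the centres of an optimal cover. Let $J(y)$ be the index of the first centre nearest to $(w,y)$. Then
\begin{equation}\label{eq:index}
H(J)\le\log\KK,\qquad\int\bar d_n^\beta\big((w,y),z_{J(y)}\big)\,\nu(\rd y)\le2\epsilon.
\end{equation}
We guess the colour $\alpha_{S_k}(y)$ from $J(y)$ to be $\psi(T^kz_{J(y)})$. Let $p_k$ be the $\nu$-probability that this guess is wrong. A wrong guess requires either $T^k(w,y)\in\Delta$ or $\psi(T^k(w,y))\ne\psi(T^kz_{J(y)})$. By \eqref{eq:lipschitz} and \eqref{eq:index},
\[
\frac1n\sum_{k=0}^{n-1}p_k\le\rho(w):=\frac1n\sum_{k=0}^{n-1}\nu\{y:T^k(w,y)\in\Delta\}+2(2r+1)\epsilon+\frac{2r}n.
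\]
Fano's inequality \eqref{eq:fano} and the Cauchy--Schwarz inequality now give
\[
\sum_{x\in\ZZ^d}l(n,x)\,H(\alpha_x\mid J)=\sum_{k=0}^{n-1}H(\alpha_{S_k}\mid J)\le Cn\sqrt{\rho(w)}.
\]
Every site of $A:=A_\theta(n)$ has $l(n,x)>\theta n/b(n)$. Using Lemma~\ref{lem:inf} and subadditivity of entropy, we conclude that
\[
h(\cS,\alpha)\,\#A\le H(\alpha_A)\le H(J)+\sum_{x\in A}H(\alpha_x\mid J)\le\log\KK+\frac{C\,b(n)}{\theta}\sqrt{\rho(w)}.
\]
Consequently
\[
\Big(h(\cS,\alpha)-\frac{\log\KK}{b(n)}\Big)^+\le h(\cS,\alpha)\Big(1-\frac{\#A}{b(n)}\Big)^++\frac C\theta\sqrt{\rho}.
\]

We now integrate over $w$. Since $T$ preserves $m$, we have $\EE\rho<\delta+2(2r+1)\epsilon+2r/n$. Jensen's inequality and Proposition~\ref{prop:range}(ii) yield
\[
\limsup_{n\to\infty}\EE\Big[\Big(h(\cS,\alpha)-\frac{\log\KK}{b(n)}\Big)^+\Big]\le\theta\,h(\cS,\alpha)+\frac C\theta\sqrt{\delta+2(2r+1)\epsilon}.
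\]
Here $r$ does not depend on $\epsilon$, and $C$ depends only on $\alpha$. Let $\epsilon\to0$, then $\delta\to0$, and finally $\theta\to0$. \qed

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
Order $\ZZ^d$ lexicographically. For $a\in A$ put $B_a:=\{x-a:x\in A,\ x<a\}$. The chain rule and invariance give
\[
H(\alpha_A)=\sum_{a\in A}H(\alpha_0\mid\alpha_{B_a}).
\]
Fix $a$ and expand $H(\alpha_{Q_L})$ by the chain rule in the same order. For all but $O(L^{d-1})$ sites $u\in Q_L$, the predecessors of $u$ in $Q_L$ include $u+B_a$. Therefore
\[
H(\alpha_{Q_L})\le L^dH(\alpha_0\mid\alpha_{B_a})+O(L^{d-1}).
\]
Letting $L\to\infty$ shows that each term $H(\alpha_0\mid\alpha_{B_a})$ is at least $h(\cS,\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Assume {\bf A1} or {\bf A2}. The expansion of $\phi$ at the origin and strong aperiodicity give $|\phi(t)|\le\re^{-c|t|^d}$ on $[-\pi,\pi]^d$ for some $c>0$. Fourier inversion, with the substitution $t=k^{-1/d}u$, gives
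\[
k\,\PP(S_k=v)=\frac1{(2\pi)^d}\int_{k^{1/d}[-\pi,\pi]^d}\phi(k^{-1/d}u)^k\,\re^{-\ri k^{-1/d}\langle u,v\rangle}\,\rd u.
\]
The integrand is dominated by $\re^{-c|u|^d}$. It tends to $\re^{-\gamma|u|}$ under {\bf A1} and to $\re^{-\langle u,\Sigma u\rangle/2}$ under {\bf A2}. In both cases $k\,\PP(S_k=v)\to1/\gamma_d$, and we sum over $k<n$.

Under {\bf A2'}, the sum and the difference of the two coordinates of $S_k$ are independent simple random walks on $\ZZ$. By Stirling's formula, $\PP(S_k=v)\sim2/(\pi k)$ along $k\equiv v_1+v_2\pmod 2$. The probability vanishes for the other $k$. Thus $G_n(v)\sim\pi^{-1}\log n$, and $\gamma_2=\pi$ in this case.
\end{proof}

\end{document}
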